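\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bb}{\pmb b}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathscr P}
\newcommand{\cD}{\mathscr D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbb E}
\newcommand{\sd}{\mathsf d}
\newcommand{\sj}{\mathsf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Id}{Id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Coefficients of the Bergman kernel for an arbitrary metric]
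{The coefficients of the Bergman kernel expansion of the spin$^c$ Dirac operator for an arbitrary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for every coefficient $\bb_r$ of the Bergman kernel expansion of the spin$^c$ Dirac operator on a compact symplectic manifold. The Riemannian metric and the signature of the curvature are arbitrary, and torsion is allowed. In the same generality we express $\bb_1$ in geometric terms. For almost K\"ahler metrics we also express the trace of $\bb_2$ in terms of curvature.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Dai, Liu and Ma \cite{DLM} proved that the Bergman kernel of the spin$^c$ Dirac operator on the powers $L^p$ of a positive line bundle has an expansion $P_p(x,x)\sim\sum_r\bb_r(x)p^{n-r}$. Ma and Marinescu \cite{MM06} extended this to non-degenerate curvature of any signature. Their main result \cite[Theorem 2.1]{MM06} computes $\bb_1$ when $\bJ=J$, that is, when the curvature is positive and all its eigenvalues equal $2\pi$.

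On complex manifolds with mixed curvature, W.~Lu \cite{WLu} computed $\bb_1$ for the Hodge--Dolbeault operator when the eigenvalues are $\pm2\pi$, and Hsiao \cite{Hs} computed its trace on Euclidean $\mathbb C^n$. On K\"ahler manifolds with holomorphic bundles, $\bb_2$ is known \cite{Lu,Wa,MM12}, and Xu \cite{Xu} has a graph formula for all the scalar coefficients. Puchol and Zhu \cite{PZ} treated the components of positive degree for a non-holomorphic twisting bundle over a K\"ahler manifold. For a general metric on a symplectic manifold, Kordyukov \cite{Ko} computed a different invariant, the spectral density of the Bochner Laplacian.

We prove three results, none of which requires integrability.

Theorem \ref{tA} gives every $\bb_r$, for every metric and signature: one applies an explicit polynomial in $D_p^2/p$ to an explicit Laguerre function and evaluates at $x$. Unlike the algorithms of \cite{DLM,MM08}, this involves no recursion, integration or inversion of operators. It is an analogue of Polterovich's formula \cite{Po} for the heat invariants.

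Theorem \ref{tB} removes the hypothesis $\bJ=J$ from \cite[Theorem 2.1]{MM06}. It computes the whole endomorphism $\bb_1$. Since torsion is allowed, it also covers the Hodge--Dolbeault operator.

Theorem \ref{tC} computes the trace of $\bb_2$ in the setting of \cite[Theorem 2.1]{MM06}. It extends the formulas of Z.~Lu and X.~Wang to symplectic manifolds and non-holomorphic bundles. Apart from this case, we do not reduce the formula of Theorem \ref{tA} to a short curvature expression for $r\geqslant2$.

The last two results rest on a conservation law for the heat supertrace along Hamiltonian vector fields, which replaces most of the perturbation theory by the local index theorem. The idea comes from gravitational anomalies \cite{AW,BF}. A Ward identity was used for a similar purpose on Riemann surfaces in \cite{CLW}.

Section \ref{s1} collects the analytic input. The three theorems are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}.

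\section{Bergman and heat kernels of the Dirac operator}\label{s1}

We fix the notation in Section \ref{s1.1} and reduce to positive curvature in Section \ref{s1.2}. Section \ref{s1.3} recalls the known expansions, and Section \ref{s1.4} relates them to the small time expansion.

\subsection{The Dirac operator}\label{s1.1}

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n$. Let $L$ and $E$ be Hermitian bundles with Hermitian connections, where $L$ is a line bundle and $\frac{\ii}{2\pi}R^L=\omega$. Let $g=\la\cdot,\cdot\ra$ be a Riemannian metric and $J$ an almost complex structure preserving $g$ and $\omega$. Define $\bJ$ by $\omega=\la\bJ\cdot,\cdot\ra$, and put $|\bJ|=(-\bJ^2)^{1/2}$.

We use orthonormal frames $\{e_a\}$ of $TX$ and $\{w_j\}$ of $T^{(1,0)}X$, and sum over repeated indices. The metric is extended $\mathbb C$-bilinearly and identifies vectors with $1$-forms. For $2$-forms, $\la\alpha,\alpha'\ra=\frac12\alpha_{ab}\alpha'_{ab}$.

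On $\Lambda=\Lambda(T^{*(0,1)}X)$ set $\psi_j=\ov w^j\wedge$ and $\psi_j^*=i_{\ov w_j}$. The Clifford action is $c(w_j)=\sqrt2\psi_j$, $c(\ov w_j)=-\sqrt2\psi_j^*$. Write $c_a=c(e_a)$, and $c(\alpha)=\frac1{k!}\alpha_{a_1\dots a_k}c_{a_1}\cdots c_{a_k}$ for a $k$-form $\alpha$. If $k=2$,
\begin{equation}\label{cl2}
c(\alpha)=\alpha(\ov w_l,\ov w_m)\psi_l\psi_m+\alpha(w_l,w_m)\psi_l^*\psi_m^*
+2\alpha(w_l,\ov w_m)\psi_m\psi_l^*-\alpha(w_l,\ov w_l).
\end{equation}

The symbol $\nabla$ stands for the Levi-Civita connection, the Clifford connection on $\Lambda$ of \cite[\S1.1]{MM06}, the connections of $L$ and $E$, and their tensor products. The operator $\Div$ contracts $\nabla$ with the first slot of a tensor. The curvature of $\Lambda\otimes E$ is
\begin{equation}\label{curv}
\tfrac14\la R^{TX}e_a,e_b\ra c_ac_b+F,\qquad F=R^E+\tfrac12\tr\big[R^{T^{(1,0)}X}\big].
\end{equation}
Fix a real $3$-form $A$. On $\Lambda\otimes L^p\otimes E$ we consider
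\[
D_p=c_a\nabla_a+c(A),\qquad \nabla^A_U=\nabla_U+c(i_UA).
\]
For $A=0$, $D_p$ is the spin$^c$ Dirac operator. On a complex manifold, $\sqrt2(\ov\partial+\ov\partial^*)$ has this form after a scalar $1$-form is added to $\nabla^E$ \cite{Bi}. Bismut's Lichnerowicz formula \cite{Bi}, \cite[\S1.3]{MM07} reads
\begin{equation}\label{Lich}
D_p^2=(\nabla^A)^*\nabla^A+p\,c(R^L)+V,\qquad V=\tfrac14r^X-2|A|^2+c(F+dA),
\end{equation}
where $r^X$ is the scalar curvature. Let $P_p(x,x')$ be the kernel, with respect to the Riemannian volume $dv$, of the orthogonal projection $P_p$ onto $\Ker D_p$. The partial trace and supertrace over $\Lambda$, with values in $\End(E)$, are denoted by $\tr_\Lambda$ and $\str_\Lambda$.

\subsection{Reduction to positive curvature}\label{s1.2}

The almost complex structure $\hat J=\bJ|\bJ|^{-1}$ preserves $g$ and $\omega$, and $\omega(\cdot,\hat J\cdot)>0$. Let $\hat\Lambda$ be its bundle of $(0,\bullet)$-forms. Let $\hat E\subset\Lambda\otimes E$ be the common kernel of the $c(v)$ with $\hat Jv=-\ii v$. This is the bundle $\det(\ov W^*)\otimes E$ of \cite{MM06}, so $\End(\hat E)=\End(E)$.

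Clifford multiplication gives a unitary isomorphism of Clifford modules $\hat\Lambda\otimes\hat E\simeq\Lambda\otimes E$. Two Clifford connections differ by a $1$-form commuting with the Clifford action. Hence exactly one Hermitian connection on $\hat E$ makes this isomorphism parallel. Replacing $(J,E)$ by $(\hat J,\hat E)$ then changes neither $D_p$, nor $F$, nor $\tr_\Lambda$.

\emph{We make this replacement from now on.} Thus $J=\bJ|\bJ|^{-1}$, and $g$ is an arbitrary metric. At a given point we choose the $w_j$ so that $R^L(w_j,\ov w_k)=\lambda_j\delta_{jk}$, with $\lambda_j>0$. Put
\[
\Theta=\la J\cdot,\cdot\ra,\qquad \beta=\prod_j\frac{\lambda_j}{2\pi},\qquad \cN=\sum_j\lambda_j\psi_j\psi_j^*.
\]
Then $\omega^n/n!=\beta\,dv$ and $c(R^L)=2\cN-\sum_j\lambda_j$. Let $I$ be the projection onto forms of degree $0$, and $I^\perp=1-I$.

\subsection{Asymptotic expansions}\label{s1.3}

Fix $x\in X$. We use normal coordinates $Z=z_jw_j+\ov z_j\ov w_j$, write $dv=\kappa(Z)dZ$, and trivialize $\Lambda\otimes L^p\otimes E$ by radial parallel transport for $\nabla^A$. Let $t=p^{-1/2}$. The substitution $Z\mapsto tZ$ turns $D_p^2/p$ into an operator $L^t$ with Taylor expansion $L_0+\sum_{k\geqslant1}t^k\cQ_k$. The connection forms vanish at $0$. So by \eqref{Lich}, $\cQ_k$ is a polynomial of degree at most $k+2$ in $(Z,\partial_Z)$, and $\cQ_1-2\nabla^A_Z\cN$ is a scalar operator.

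Let $\nabla_{0,U}=\partial_U+\frac12R^L_x(Z,U)$. For each $j$ put
\[
\zeta_j=\lambda_j^{-1/2}\nabla_{0,\ov w_j},\qquad
\zeta_j^*=-\lambda_j^{-1/2}\nabla_{0,w_j},\qquad
\sd_j=\psi_j\zeta_j+\psi_j^*\zeta_j^*.
\]
Then $[\zeta_j,\zeta_k^*]=\delta_{jk}$, distinct $\sd_j$ anticommute, and $\sd_j^2=\zeta_j^*\zeta_j+\psi_j\psi_j^*$. The rescaled operator $tD_p$ tends to $\sum_j\sqrt{2\lambda_j}\,\sd_j$, whose square is $L_0$. By Mehler's formula, $e^{-uL_0}$ has the kernel
\begin{equation}\label{Mehler}
\beta\,e^{-2u\cN}\prod_j\frac{\exp\big(-\frac{\lambda_j}2\coth(u\lambda_j)|z_j-z_j'|^2+\frac{\lambda_j}2(z_j\ov z_j'-\ov z_jz_j')\big)}{1-e^{-2u\lambda_j}}.
\end{equation}
Its limit as $u\to\infty$ is $I\cP$, where
\[
\cP(Z,Z')=\beta\exp\Big(-\tfrac12\sum_j\lambda_j\big(|z_j|^2+|z'_j|^2-2z_j\ov z_j'\big)\Big).
\]
For a polynomial $\phi(Z,Z')$ we have
\begin{equation}\label{L0}
L_0(\phi\cP)=2\Big[\sum_j\big(\lambda_j(\ov z_j-\ov z_j')-\partial_{z_j}\big)\partial_{\ov z_j}\phi+\cN\phi\Big]\cP.
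\end{equation}

The next theorem is due to \cite[Theorems 1.1, 1.2 and \S4]{DLM} for $A=0$; see also \cite[\S1]{MM06}. For general $A$, see \cite[\S\S1.5, 4.2, 8.1]{MM07}.

\begin{thm}\label{known}
There are $\mu_0,\varepsilon>0$ with the following properties.

{\rm(a)} For large $p$, the spectrum of $D_p^2$ lies in $\{0\}\cup[\mu_0p,\infty)$, and $\Ker D_p$ consists of even forms.

{\rm(b)} Away from the diagonal, $P_p=O(p^{-\infty})$. There are polynomials $J_k(Z,Z')$ of degree at most $3k$ and of the parity of $k$, with $J_0=I$, such that for $|Z|,|Z'|\leqslant\varepsilon/t$,
\begin{multline*}
p^{-n}P_p(tZ,tZ')\kappa(tZ')=\sum_{k\leqslant m}t^k(J_k\cP)(Z,Z')\\
+O\big(t^{m+1}(1+|Z|+|Z'|)^{M_m}e^{-\varepsilon|Z-Z'|}\big)+O(t^\infty).
\end{multline*}
The expansion is uniform in $x$ and may be differentiated in $Z,Z',x$. In particular $\bb_r(x)=\beta J_{2r}(0,0)$.

{\rm(c)} For bounded $Z,Z'$, and locally uniformly in $u>0$, the kernel of $e^{-uD_p^2/p}$ has an expansion of the same kind. Its coefficients $K_{k,u}(Z,Z')$ are those of the Volterra series of $e^{-uL^t}$. Moreover $\bb_{r,u}(x):=K_{2r,u}(0,0)$ tends uniformly to $\bb_r(x)$ as $u\to\infty$.
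\end{thm}

We put $B_r=\tr_\Lambda\bb_r$. By (a), $B_r=\str_\Lambda\bb_r$.

Consider the model for $n=1$, and let $q=e^{-v}$. For a polynomial $M$ in $\zeta,\zeta^*,\psi,\psi^*$ put $\bE[M]=\beta^{-1}\str(Me^{-v\sd^2})(0,0)$. By \eqref{Mehler}, $q^{\zeta^*\zeta}(0,0)=\beta/(1-q)$. Applying $q^k\partial_q^k$ and using rotation invariance, we get
\begin{equation}\label{mom}
\bE[\zeta^{*k}\zeta^l]=\delta_{kl}\frac{k!\,q^k}{(1-q)^k},\qquad
\bE[\psi\psi^*\zeta^{*k}\zeta^l]=-\delta_{kl}\frac{k!\,q^{k+1}}{(1-q)^{k+1}}.
\end{equation}
The general model is a product of such factors. Hence, for a $2$-form $\alpha$,
\begin{equation}\label{b0u}
\str_\Lambda\bb_{0,u}=\beta,\qquad
\str_\Lambda[c(\alpha)\bb_{0,u}]=-\beta\sum_j\alpha(w_j,\ov w_j)\coth(u\lambda_j).
\end{equation}
The last expression is odd in $u$, and tends to $-\ii\beta\la\alpha,\Theta\ra$ as $u\to\infty$.

\subsection{Small time}\label{s1.4}

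For fixed $p$, write $e^{-sD_p^2}(x,x)\sim\sum_ks^{k-n}\Phi_k(p)$ as $s\to0$. The $\Phi_k$ are polynomials in $p$. We denote by $[p^m]$ the coefficient of $p^m$, and by $\FP$ the constant term of an expansion in powers of $u$ as $u\to0$. The following lemma is of a type familiar from the asymptotics of analytic torsion; compare \cite{Fi}.

\begin{lemma}\label{small}
As $u\to0$, $\bb_{r,u}\sim\sum_ku^{k-n}[p^{k-r}]\Phi_k$. Thus $\FP\bb_{r,u}=[p^{n-r}]\Phi_n$.
\end{lemma}

\begin{proof}
The functions $K_{k,u}(\cdot,0)$ are determined by the system
\begin{equation}\label{tri}
(\partial_u+L_0)K_{k,u}=-\sum_{l=1}^k\cQ_lK_{k-l,u},\qquad K_{k,0}=\delta_{k0}\,\delta_0.
\end{equation}
Truncate the formal heat kernel of $L^t$ with pole at $0$ at order $N$, and cut it off in the unit ball. The result is $u^{-n}e^{-|Z|^2/4u}$ times a polynomial in $u$ whose coefficients are smooth in $(t,Z)$ up to $t=0$ \cite[\S2.5]{BGV}. At $Z=0$ it equals $\sum_{k\leqslant N}u^{k-n}t^{2k}\Phi_k(t^{-2})$.

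Its Taylor coefficients in $t$ satisfy \eqref{tri} up to errors that are $O(u^{N'})$ in any given Schwartz seminorm, where $N'\to\infty$ with $N$. The operators $e^{-uL_0}$, $0\leqslant u\leqslant1$, are equicontinuous on the Schwartz space. Duhamel's formula and induction on $k$ give the lemma.
\end{proof}

\section{The coefficients $\bb_r$}\label{s2}

The closed formula is stated in Section \ref{s2.1} and proved in Section \ref{s2.2}.

\subsection{Main result}\label{s2.1}

Fix $x\in X$ and $r\geqslant0$. Let
\[
\varphi(Z)=\pi\la|\bJ_x|Z,Z\ra=\sum_j\lambda_j|z_j|^2 .
\]
Let $\Sigma_r$ be the set of numbers $2\sum_j\alpha_j\lambda_j$ with $\alpha\in\mathbb N^n$ and $0<|\alpha|\leqslant9r+n$. Using the Laguerre polynomial $\mathrm L^{(n)}_M(y)=\sum_{j=0}^M\binom{M+n}{j+n}\frac{(-y)^j}{j!}$, define
\[
\chi_r(y)=\prod_{\mu\in\Sigma_r}\Big(1-\frac y\mu\Big)^{2r+1}=\sum_k\chi_{r,k}y^k,\qquad
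\ell_r(y)=e^{-y/2}\mathrm L^{(n)}_{3r}(y)=\sum_j\ell_{r,j}y^j.
\]
In the trivialization of Section \ref{s1.3}, $D_p$ is affine in $p$. We let it act on scalar functions multiplied by the identity of $(\Lambda\otimes E)_x$.

\begin{thm}\label{tA}
For every metric $g$, every $A$ and every $r$,
\begin{equation}\label{A1}
p^{-n}P_p(x,x)=\beta(x)\Big(\chi_r\big(D_p^2/p\big)\,\ell_r(p\varphi)\Big)(x)+O(p^{-r-1}).
\end{equation}
In particular,
\begin{equation}\label{A2}
\bb_r(x)=\beta(x)\sum_{k=r}^{\deg\chi_r}\ \sum_{j=0}^{k-r}\chi_{r,k}\,\ell_{r,j}\;[p^{k-j-r}]\big(D_p^{2k}\varphi^j\big)(x).
\end{equation}
\end{thm}

If $|\bJ|=\Id$, then $\varphi=\pi\,\mathrm{dist}(x,\cdot)^2$ and $\Sigma_r=\{4\pi k:1\leqslant k\leqslant9r+n\}$. The constants in \eqref{A2} then depend only on $n$ and $r$.

\subsection{Proof of Theorem \ref{tA}}\label{s2.2}

Take $\xi\in(\Lambda\otimes E)_x$ and a cut-off function $\vartheta$ with small support, equal to $1$ near $x$. Put
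\[
s_p=\vartheta\,\ell_r(p\varphi)\,\xi,\qquad s_p'=\chi_r(D_p^2/p)s_p.
\]
We show that, to the required order, $s_p$ acts as a delta function and $\chi_r(D_p^2/p)$ acts as $P_p$.

First, every polynomial $\phi(Z)$ of degree at most $2M$ satisfies
\begin{equation}\label{repro}
\int\phi\,\mathrm L^{(n)}_M(\varphi)\,\beta e^{-\varphi}dZ=\phi(0).
\end{equation}
Indeed, averaging over the orthogonal group of $\varphi$ reduces us to $\phi=\varphi^k$ with $k\leqslant M$. The integral is then
\[
\frac1{(n-1)!}\int_0^\infty y^{k+n-1}\mathrm L_M^{(n)}(y)e^{-y}dy.
\]
For $k\geqslant1$ it vanishes, by orthogonality for the weight $y^ne^{-y}$. For $k=0$ it equals $1$, because $\mathrm L_M^{(n)}=\sum_{j\leqslant M}\mathrm L_j^{(n-1)}$.

Now $\cP(0,Z)=\beta e^{-\varphi/2}$, and $\deg J_k\leqslant6r$ for $k\leqslant2r$. So Theorem \ref{known}(b) and \eqref{repro} give
\begin{equation}\label{Ps}
(P_ps_p)(x)=\sum_{k\leqslant2r}t^kJ_k(0,0)\xi+O(t^{2r+1})
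=\beta^{-1}\sum_{k\leqslant r}p^{-k}\bb_k(x)\xi+O(t^{2r+1}).
\end{equation}

Next let $\cV_m$ be the space of functions $\phi e^{-\varphi/2}$, where $\phi$ is a $(\Lambda\otimes E)_x$-valued polynomial of degree at most $m$ in $\ov z$. It is spanned by the functions $\zeta^{*\gamma}(z^\delta e^{-\varphi/2})\xi'$, where $|\gamma|\leqslant m$ and $\xi'$ is an eigenvector of $\cN$. These are eigenfunctions of $L_0$. For $m\leqslant9r$ their eigenvalues lie in $\{0\}\cup\Sigma_r$.

The degree bound on $\cQ_k$ gives $\cQ_k\cV_m\subset\cV_{m+3k}$. Hence $L^t$ acts, modulo $t^{2r+1}$, on
\[
\mathcal M=\bigoplus_{k=0}^{2r}t^k\cV_{3r+3k}.
\]
On $\mathcal M$ the operator $L^t\prod_{\mu\in\Sigma_r}(1-L^t/\mu)$ raises the order in $t$ by at least one. Its $(2r+1)$-th power, which is $(L^t)^{2r+1}\chi_r(L^t)$, therefore vanishes on $\mathcal M$.

We apply this to $\ell_r(\varphi)\xi\in\cV_{3r}$. The Taylor remainders are bounded by $t^{2r+1}$ times a polynomial times $e^{-\varphi/2}$, and derivatives of $\vartheta$ give exponentially small terms. Thus, for each $m\geqslant2r+1$,
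\begin{equation}\label{est}
\big\|(D_p^2/p)^m(s_p'-P_ps_p)\big\|_{L^2}=O(t^{n+2r+1}).
\end{equation}
Since $\chi_r(0)=1$, the section $s_p'-P_ps_p$ is orthogonal to $\Ker D_p$. By the spectral gap, \eqref{est} holds for all $m\geqslant0$. Rescaling removes the factor $t^n$. The elliptic estimates for $L^t$ on the unit ball are uniform in $t$, so the Sobolev inequality yields
\[
s_p'(x)-(P_ps_p)(x)=O(t^{2r+1}).
\]
Finally, $s'_p(x)$ is a Laurent polynomial in $p$. Together with \eqref{Ps} this proves \eqref{A1}. The coefficient of $p^{-r}$ in \eqref{A1} is \eqref{A2}. \qed

\section{The coefficient $\bb_1$}\label{s3}

We state the formula in Section \ref{s3.1}. Section \ref{s3.2} contains the conservation law, from which Section \ref{s3.3} derives the trace. The other blocks of $\bb_1$ are found in Section \ref{s3.4}.

\subsection{Main result}\label{s3.1}

For an $\End(E)$-valued $2$-form $W$ put
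\[
\cD W=\Div\big(\bJ^{-1}\Div W\big).
\]
Let $A_\Theta$ be the vector field with $\la A_\Theta,U\ra=\la i_UA,\Theta\ra$. Define an $\End(\Lambda)$-valued $1$-form by
\begin{equation}\label{sigma}
\sigma(U)=(\nabla^A_UI)I=\Big(\tfrac{\ii}4\la(\nabla_UJ)\ov w_l,\ov w_m\ra+A(U,\ov w_l,\ov w_m)\Big)\psi_l\psi_mI.
\end{equation}
The second equality follows from \eqref{cl2} by differentiating $c(\Theta)I=-\ii\,nI$. Define another $1$-form $\nu$ by
\[
\nu(w_k)=0,\qquad \nu(\ov w_k)=\lambda_k(\lambda_k+\cN)^{-1}\sigma(\ov w_k)\qquad\text{(no sum)}.
\]
It is smooth and independent of the frame, since the $\lambda_k$ enter only through the endomorphism $2\pi|\bJ|$. We write $\Div^A$ for the divergence formed with $\nabla^A$ on $\End(\Lambda\otimes E)$ and the Levi-Civita connection on $T^*X$.

\begin{thm}\label{tB}
For every metric $g$ and every $A$,
\begin{equation}\label{B1}
\bb_1=(B_1-\tr_\Lambda\Pi)\,I+\Pi+\Psi+\Psi^*,
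\end{equation}
where
\begin{align}
B_1&=\beta\sum_j\frac{F(w_j,\ov w_j)}{\lambda_j}+\frac1{8\pi}\cD(\beta\Theta)+\frac1{2\pi}\Div\big(\beta\bJ^{-1}A_\Theta\big),\label{B2}\\
\Pi&=\beta\sum_k\lambda_k^{-1}\nu(\ov w_k)\nu(\ov w_k)^*,\label{B3}\\
\Psi&=\tfrac12\cN^{-1}I^\perp\Big[\Div^A\big(\beta(\sigma-2\nu)\big)+\ii\,\sigma\big(\Div(\beta\Theta)\big)-\beta\,c(F+dA)\Big]I.\label{B4}
\end{align}
\end{thm}

\begin{rem}\label{AK}
Suppose that $\bJ=J$ and $A=0$. Then (cf. \cite[\S2.3]{MM06})
\begin{equation}\label{type}
\nabla\omega\in(T^{*(1,0)}X)^{\otimes3}\oplus(T^{*(0,1)}X)^{\otimes3}.
\end{equation}
Hence $\Div\Theta=0$, $\sigma(w_k)=0$, $(\nabla_{\ov w_k}\sigma)(w_k)=0$ and $\nu=\sigma/3$. Put
\[
\rho^*=\ii\la R^{TX}w_j,\ov w_j\ra,\qquad \eta=\tfrac13\rho^*+\ii R^E.
\]
By \eqref{curv},
\[
I^\perp(\Div\sigma)I=I^\perp(d^\nabla\sigma)(w_k,\ov w_k)I=I^\perp R^{\Lambda}(w_k,\ov w_k)I=-\tfrac{\ii}2I^\perp c(\rho^*)I,
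\]
where $R^\Lambda$ is the curvature of $\Lambda$. Also $F$ and $R^E-\frac{\ii}2\rho^*$ have the same $(0,2)$-part, by \eqref{type}. So
\begin{equation}\label{AKb1}
B_1=\frac{F(w_j,\ov w_j)}{2\pi},\qquad
\Pi=\frac{\sigma(\ov w_k)\sigma(\ov w_k)^*}{18\pi},\qquad
\Psi=\frac{\ii}{8\pi}I^\perp c(\eta)I.
\end{equation}
This is \cite[Theorem 2.1]{MM06}.
\end{rem}

\subsection{A conservation law}\label{s3.2}

For an $\End(E)$-valued vector field $U$ put
\[
\nabla_U=U_b\nabla_b,\qquad \Omega_{ab}=\nabla_aU_b-\nabla_bU_a,\qquad h_{ab}=\tfrac12(\nabla_aU_b+\nabla_bU_a).
\]
The Clifford relations give
\begin{equation}\label{anti}
D_pc(U)+c(U)D_p=c(\Omega)-\Div U-2\nabla^A_U.
\end{equation}
For $f\in\mathscr C^\infty(X,\End(E))$ we take
\[
U=\frac{\ii}{2\pi}\bJ^{-1}\nabla f,\qquad G=\tfrac14c(\Omega)-\tfrac12\Div U-c(i_UA).
\]
For an $\End(E)$-valued vector field $Y$ and $2$-form $W$, integration by parts gives
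\begin{equation}\label{ibp}
\begin{split}
\int_X\tr_E\la U,Y\ra\,dv&=\frac{\ii}{2\pi}\int_X\tr_E[f\Div(\bJ^{-1}Y)]\,dv,\\
\int_X\tr_E\la\Omega,W\ra\,dv&=-\frac{\ii}{2\pi}\int_X\tr_E[f\,\cD W]\,dv.
\end{split}
\end{equation}
For a differential operator $M$, write $\cS_u[M]=\str[Me^{-uD_p^2/p}]$.

\begin{thm}\label{ward}
There is a sum $C$ of an $\End(E)$-valued $1$-form and $3$-form, independent of $p$ and $u$, such that
\begin{equation}\label{W}
\partial_u\cS_u[pf+G]=\frac1{2p}\cS_u\big[(h_{ab}c_a\nabla_b+c(C))D_p\big].
\end{equation}
\end{thm}

\begin{proof}
Put $Q=pf+\nabla_U-\frac14c(\Omega)$. For scalar $f$ this is the spinorial Lie derivative along $U$; cf. \cite{BG}. Modulo terms of the form $c(C)$,
\begin{align*}
[D_p,pf]&\equiv p\,c_a\nabla_af,\\
[D_p,\nabla_U]&\equiv(\nabla_aU_b)c_a\nabla_b+p\,c_aR^L(e_a,U),\\
[D_p,c(\Omega)]&\equiv2\Omega_{ab}c_a\nabla_b.
\end{align*}
By the choice of $U$, $\nabla_af+R^L(e_a,U)=0$. Thus $[D_p,Q]=h_{ab}c_a\nabla_b+c(C)$.

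The supertrace vanishes on supercommutators. Therefore
\[
\cS_u\big[[D_p,Q]D_p\big]=-2\cS_u[QD_p^2]=2p\,\partial_u\cS_u[Q].
\]
For the same reason $\cS_u$ vanishes on \eqref{anti}, so $\cS_u[Q]=\cS_u[pf+G]$.
\end{proof}

By Theorem \ref{known}(c) and parity under $Z\mapsto-Z$, we can write
\begin{equation}\label{TY}
\begin{split}
\str_\Lambda\big(c_a\nabla_bD_pe^{-uD_p^2/p}\big)(x,x)&=p^{n+1}T^0_{ab}+p^nT^1_{ab}+O(p^{n-1}),\\
\big(D_pe^{-uD_p^2/p}\big)(x,x)&=p^nY_u+O(p^{n-1}).
\end{split}
\end{equation}
These expansions are locally uniform in $u$. We may thus integrate \eqref{W} over a compact interval and compare powers of $p$.

\subsection{Computing the trace}\label{s3.3}

The tensor $T^0$ is computed in the model, and is invariant under rotation of each $z_j$. Its only non-zero components are therefore $T^0(w_j,\ov w_j)$ and $T^0(\ov w_j,w_j)$. For each $j$ their sum is $2\lambda_j\beta\,\bE[\sd_j^2]$, which is $0$ by \eqref{mom}. So $h_{ab}T^0_{ab}=0$, and the coefficient of $p^n$ in \eqref{W} shows that
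\[
\int_X\str[f\bb_{1,u}+G\bb_{0,u}]\,dv
\]
does not depend on $u$. We equate its limit at infinity with its constant term at $0$. By \eqref{b0u},
\[
\int_X\tr_E\big[f(B_1-\FP\str_\Lambda\bb_{1,u})\big]dv
=\ii\int_X\beta\tr_E\big\la\tfrac14\Omega-i_UA,\Theta\big\ra dv.
\]
Since $f$ is arbitrary, \eqref{ibp} and Lemma \ref{small} reduce \eqref{B2} to the identity
\begin{equation}\label{ind1}
[p^{n-1}]\str_\Lambda\Phi_n\,dv=\frac{\ii}{2\pi}F\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
For $A=0$ this follows from the local index theorem \cite[Theorem 4.1]{BGV}:
\begin{equation}\label{index}
\str_\Lambda\Phi_n\,dv=\Big[\widehat A(TX)\exp\Big(p\omega+\frac{\ii}{2\pi}F\Big)\Big]^{\max}.
\end{equation}

For general $A$, $\str_\Lambda\Phi_n$ is a universal polynomial of weight $2n$ in $A$, $R^{TX}$, $F_p=pR^L+F$ and their covariant derivatives. Here $A$ and $\nabla$ have weight $1$, and curvatures have weight $2$. Let $\Phi^{(m)}$ be its part of degree $m$ in $F_p$, so that $m\leqslant n$. By weight, $\Phi^{(n)}$ does not involve $A$. Hence it contributes the right side of \eqref{ind1}.

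The only other contribution is $\Phi^{(n-1)}$ evaluated on $R^L$. Locally this comes from the spinor bundle twisted by a line bundle. Complex conjugation preserves the spinor connection and $c(A)$, changes the sign of the twisting curvature, and multiplies the chirality operator $(\ii)^nc_1\cdots c_{2n}$ by $(-1)^n$. The supertrace of the heat kernel is real. So, for line bundles, $\Phi^{(m)}=0$ unless $m\equiv n\pmod2$. This proves \eqref{ind1}, and with it \eqref{B2}.

\subsection{Computing the other blocks}\label{s3.4}

We only need $I^\perp J_1$. From $D_p^2P_p=0$ we get $L_0(J_1\cP)=-\cQ_1I\cP$. Differentiating $\cN I=0$ gives $(\nabla^A\cN)I=-\cN\sigma$. By the form of $\cQ_1$,
\[
L_0(I^\perp J_1\cP)=2\cN\sigma(Z)\cP.
\]
On polynomials with values in the range of $I^\perp$, the operator \eqref{L0} is triangular with positive diagonal, hence injective. Substitution in \eqref{L0} now shows that
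\begin{equation}\label{J1}
I^\perp J_1(Z,Z')=\sigma(Z)-\nu(Z-Z').
\end{equation}
Since $P_p=P_pP_p^*$ and $I^\perp J_0=0$, Theorem \ref{known}(b) gives
\[
I^\perp\bb_1I^\perp=\int\nu(Z)\nu(Z)^*\beta^2e^{-\varphi(Z)}dZ=\Pi.
\]

For the off-diagonal block we use the current
\[
\sj_p=\big(\nabla^{A}_{x}-\nabla^{A}_{x'}\big)P_p(x,x')\big|_{x'=x},
\]
where the subscript shows the variable being differentiated. It is a skew-adjoint $1$-form. Subtract the equations $D_p^2P_p=0$ and $P_pD_p^2=0$ on the diagonal. By \eqref{Lich},
\begin{equation}\label{cons}
\big[2p\cN+V,P_p(x,x)\big]=\Div^A\sj_p.
\end{equation}
By Theorem \ref{known}(b), $p^{-n}\sj_p$ converges in $\mathscr C^1$ to $\sj=\beta(\partial_Z-\partial_{Z'})J_1(0,0)$. By \eqref{J1},
\[
I^\perp\sj I=\beta(\sigma-2\nu),\qquad I^\perp\sj I^\perp=0.
\]
To find $I\sj I$, take the trace of \eqref{anti} against $P_p$, for an arbitrary $U$. The left side gives $0$. After an integration by parts we obtain
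\[
\int_X\tr[U_a\,\sj_p(e_a)]\,dv=\int_X\tr[c(\Omega)P_p(x,x)]\,dv.
\]
The leading term gives $\tr_\Lambda\sj=\ii\Div(\beta\Theta)$. Therefore
\[
\sj=\beta(\sigma-2\nu)+\ii\Div(\beta\Theta)\,I+I\sj I^\perp.
\]
The last term does not contribute to $I^\perp(\Div^A\sj)I$. The coefficient of $p^n$ in \eqref{cons} thus yields
\[
2\cN I^\perp\bb_1I+\beta I^\perp VI=I^\perp\Div^A\big(\beta(\sigma-2\nu)\big)I+\ii\,\sigma\big(\Div(\beta\Theta)\big).
\]
Hence $I^\perp\bb_1I=\Psi$, and $I\bb_1I^\perp=\Psi^*$ by self-adjointness. The block $I\bb_1I$ is determined by the trace. This proves Theorem \ref{tB}. \qed

\section{The trace of $\bb_2$}\label{s4}

The result is stated in Section \ref{s4.1}. In Section \ref{s4.2} we show that the right side of \eqref{W} vanishes to one more order. Section \ref{s4.3} evaluates the two ends $u=0$ and $u=\infty$.

\subsection{Main result}\label{s4.1}

In this section $A=0$ and $|\bJ|=\Id$. After the reduction of Section \ref{s1.2} this means $\bJ=J$, and we use the notation of Remark \ref{AK}. For a $2$-form $\alpha$, let $\alpha''$ be its part of type $(2,0)+(0,2)$. Define a real $(1,1)$-form by
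\[
\Upsilon(Y,Y')=\big\la(\nabla_aJ)JY,(\nabla_aJ)Y'\big\ra.
\]

\begin{thm}\label{tC}
If $|\bJ|=\Id$ and $A=0$, then
\begin{multline}\label{C1}
B_2\,dv=\Big(\frac1{192\pi^2}\tr[R^{TX}\wedge R^{TX}]-\frac1{8\pi^2}F\wedge F\Big)\wedge\frac{\omega^{n-2}}{(n-2)!}\\
+\Big(\frac1{8\pi}\Div\nabla B_1+\frac1{288\pi^2}\cD\big(3\rho^*+18\eta''-\Upsilon\big)\Big)dv.
\end{multline}
For $n=1$ the first term is absent.
\end{thm}

If $X$ is K\"ahler and $E=\mathbb C$, then $\rho^*$ is the Ricci form and $\cD\rho^*=\frac12\Div\nabla r^X$. So $B_2$ is the Todd density plus $\frac1{48\pi^2}\Div\nabla r^X$, which is the formula of \cite{Lu}.

\subsection{Vanishing of the source term}\label{s4.2}

\begin{lemma}\label{const}
The integral $\int_X\str[f\bb_{2,u}+G\bb_{1,u}]\,dv$ does not depend on $u$.
\end{lemma}

\begin{proof}
By \eqref{W} and \eqref{TY}, it suffices to prove that
\[
\str[c(C)Y_u]=0,\qquad \tr_E[h_{ab}T^1_{ab}]=0.
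\]
The Volterra series shows that $Y_u$ is a universal linear function of $\nabla\omega$. Likewise, $T^1$ is the sum of a linear function of $R^{TX}$, $\nabla\nabla\omega$, $F$ and a quadratic function of $\nabla\omega$. These functions are $U(n)$-equivariant. By Weyl's theorem, the tensors they produce are combinations of contractions of holomorphic with antiholomorphic indices.

The two components of $\nabla\omega$ in \eqref{type} have no traces. Their antisymmetrizations vanish, because $d\omega=0$. So they have no invariant pairing with a $1$-form or a $3$-form, and $\str_\Lambda[c(\alpha)Y_u]=0$ for all such forms $\alpha$.

\emph{The $(1,1)$-part.} By \eqref{type},
\[
h(w_j,\ov w_k)=\frac1{4\pi}[R^E_{j\ov k},f],\qquad R^E_{j\ov k}:=R^E(w_j,\ov w_k).
\]
The components $T^1(w_k,\ov w_j)$ and $T^1(\ov w_j,w_k)$ are combinations of a scalar, of $R^E_{k\ov j}$ and of $\delta_{jk}R^E_{l\ov l}$. Since $[R^E_{k\ov j},R^E_{j\ov k}]=0$ and $[R^E_{l\ov l},R^E_{j\ov j}]=0$ after summation, they contribute nothing to $\tr_E[h_{ab}T^1_{ab}]$.

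\emph{The $(2,0)$-part.} Only tensors with two more holomorphic than antiholomorphic indices can contribute to $T^1(w_j,w_k)+T^1(w_k,w_j)$. This excludes $\nabla\omega\otimes\nabla\omega$, where the excess is $0$ or $\pm6$. The form $F$ is excluded by antisymmetry.

Consider a component of $\nabla\nabla\omega$ with exactly one antiholomorphic index. If that index is among the last three, differentiating \eqref{type} shows that the component is quadratic in $\nabla\omega$, hence zero. If it is the first, we commute the two derivatives and obtain a curvature term.

The only symmetric $(2,0)$-contraction of $R^{TX}$ is the Ricci tensor. Therefore
\begin{equation}\label{gamma}
T^1(w_j,w_k)+T^1(w_k,w_j)=\gamma_n(u)\,\mathrm{Ric}(w_j,w_k)
\end{equation}
for a universal function $\gamma_n$.

The symmetric $(0,2)$-part is likewise independent of $E$. For $E=\mathbb C$ and a real symmetric tensor $h'$, the operator $M=h'_{ab}c_a\nabla_b+\frac12c(\Div h')$ is odd and formally self-adjoint, so $\cS_u[MD_p]$ is imaginary. Hence the symmetric part of $T^1$ is imaginary, and its $(0,2)$-part vanishes together with \eqref{gamma}. For $n=1$, $\mathrm{Ric}(w_1,w_1)=0$. It remains to prove that $\gamma_n=0$ for $n\geqslant2$.

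\emph{An example.} On the standard symplectic torus take $E=\mathbb C$ and
\[
g=e^{\mu}dx_1^2+e^{-\mu}dx_2^2+dx_3^2+\dots+dx_{2n}^2,
\]
where $\mu=\mu(x_3,x_4)$ equals $|z_2|^2$ near $0$. At the origin $\mathrm{Ric}(w_1,w_1)=-1$. In the orthonormal frame along the coordinate axes,
\[
D_p=e^{-\mu/2}c_1\nabla^{L^p}_{\partial_1}+e^{\mu/2}c_2\nabla^{L^p}_{\partial_2}+\sum_{a\geqslant3}c_a\nabla^{L^p}_{\partial_a}.
\]
Indeed, the coordinates are orthogonal, the frame is divergence free, and $\la\nabla e_{2j-1},e_{2j}\ra=0$. The system \eqref{tri} is covariant under changes of coordinates and gauge, so we may compute in this trivialization. The rescaled operator is
\[
\sqrt{4\pi}\,\big(\sd+t^2\mu\,(m+m^*)\big)+O(t^4),\qquad \sd=\sum_j\sd_j,\quad m=\tfrac12\psi_1^*\zeta_1.
\]
Moreover $c(w_1)\nabla_{0,w_1}$ is a multiple of $m^*$, and $\sd_1m+m\sd_1=\frac12\zeta_1^2$.

Both $\mu$ and the connection forms vanish at the origin, so only the variation of the heat operator contributes to $T^1(w_1,w_1)$. By rotation invariance in $z_1$, the perturbation $\mu m^*$ contributes nothing. Put $v=4\pi u$. By Duhamel's formula, $T^1(w_1,w_1)$ is a constant multiple of
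\begin{equation}\label{duh}
\int_0^v\str\Big(m^*\sd\,e^{-s\sd^2}\big(\tfrac12\mu\zeta_1^2+[\sd_2,\mu]\,m\big)e^{-(v-s)\sd^2}\Big)(0,0)\,ds.
\end{equation}
By parity, the first $\sd$ may be replaced by $\sd_1$ in the first term and by $\sd_2$ in the second. Both terms then factor over the variables $z_j$, and each $j\geqslant3$ gives the factor $\bE[1]=1$.

Let $q_1=e^{-s}$, $q_2=e^{-(v-s)}$ and $q=q_1q_2$. The operators $\zeta_1^2$ and $m$ lower $\sd_1^2$ by $2$. By \eqref{mom}, the two factors from $z_1$ are
\[
\frac{\bE[m^*\sd_1\zeta_1^2]}{2q_1^2}=-\frac{q^3}{2q_1^2(1-q)^3},\qquad
\frac{\bE[m^*m]}{q_1^2}=-\frac{q^2}{4q_1^2(1-q)^2}.
\]
In the variable $z_2$, put $k_s=e^{-s\zeta_2^*\zeta_2}(0,z_2)$ and $\varpi=z_2\psi_2-\ov z_2\psi_2^*$, so that $\varpi^2=-\mu$. By \eqref{Mehler},
\begin{gather*}
[\sd_2,\mu]=\frac{\varpi}{\sqrt{2\pi}},\qquad
(\sd_2e^{-s\sd_2^2})(0,z_2)=\frac{\sqrt{2\pi}\,q_1}{1-q_1}\,\varpi k_s,\\
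\int\mu\,k_sk_{v-s}=\frac{(1-q_1)(1-q_2)}{2\pi(1-q)^2}.
\end{gather*}
The two factors from $z_2$ are this integral multiplied by $1-q$ and by $-\frac{q_1(1-q_2)}{1-q_1}$, respectively. Since $dq_2=q_2\,ds$, \eqref{duh} equals
\[
\frac{q}{8\pi(1-q)^4}\int_q^1\big[(1-q_2)^2-2(1-q_2)(q_2-q)\big]dq_2=0.
\]
Thus $\gamma_n=0$.
\end{proof}

\subsection{Computing the trace of $\bb_2$}\label{s4.3}

The next lemma is a form of the anomaly computed in \cite{AW}.

\begin{lemma}\label{anom}
We have
\[
\int_X\FP\str[c(\Omega)\bb_{1,u}]\,dv=\frac{\ii}{12\pi}\int_X\tr_E\la\Omega,\rho^*\ra\,dv.
\]
\end{lemma}

\begin{proof}
Modulo $t^3$, $L^t$ depends on $E$ only through the substitution of $R^L_x+t^2R^E_x$ for $R^L_x$ in $L_0$. So $\bb_{1,u}$ is its value for $E=\mathbb C$ plus the derivative of $\bb_{0,u}$ with respect to $R^L_x$ in the direction $R^E_x$. The second expression in \eqref{b0u} is odd in $u$ for every $R^L_x$. Hence this derivative does not contribute to the constant term. We may therefore assume that $E=\mathbb C$ and $\Omega=d\theta$, where $\theta=\tr_EU$.

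Define $H_\epsilon$ by replacing $\nabla$ by $\nabla+\epsilon\theta$ in the term $-\nabla_a\nabla_a$ of \eqref{Lich}, leaving the other terms unchanged. By \eqref{anti},
\begin{equation}\label{eps}
\partial_\epsilon\big|_{\epsilon=0}\str e^{-sH_\epsilon}
=s\str\big[(2\nabla_\theta+\Div\theta)e^{-sD_p^2}\big]=s\str\big[c(d\theta)e^{-sD_p^2}\big].
\end{equation}
Put $\epsilon=\delta/s$, with $\delta$ a formal variable, and apply Getzler's rescaling \cite[Chapter 4]{BGV} to the formal heat kernel. In the radial gauge, the new term in the connection form is $\frac\epsilon2d\theta(Z,\cdot)+\epsilon\,O(|Z|^2)$. After rescaling it tends to $\frac\delta2d\theta(Z,\cdot)$. So the limit operator is
\[
-\sum_b\big(\partial_b+\tfrac12Z_a\mathcal F_{ab}\big)^2+pR^L+F,\qquad
\mathcal F_{ab}=\tfrac12\la R^{TX}e_a,e_b\ra+\delta\,d\theta_{ab}.
\]
By Mehler's formula, coefficientwise in $\delta$,
\[
\lim_{s\to0}\str e^{-sH_{\delta/s}}=(2\pi\ii)^{-n}\int_X{\det}^{1/2}\Big(\frac{\mathcal F}{\sinh\mathcal F}\Big)e^{-pR^L-F}.
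\]
The determinant factor is $1+\frac1{12}\mathcal F_{ab}\mathcal F_{ab}+O(\mathcal F^4)$. By \eqref{eps} and Lemma \ref{small}, the integral we want is the coefficient of $\delta p^{n-1}$, namely
\[
\frac1{24\pi\ii}\int_Xd\theta_{ab}\la R^{TX}e_a,e_b\ra\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
By the pair symmetry of $R^{TX}$, $\la R^{TX}e_a,e_b\ra\wedge\frac{\omega^{n-1}}{(n-1)!}=-\rho^*_{ab}\,dv$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Put $N_{klm}=\la(\nabla_{w_k}J)w_l,w_m\ra$. By \eqref{sigma} and \eqref{AKb1},
\[
\Upsilon(w_m,\ov w_l)=\ii\,N_{kmj}\ov{N_{klj}},\qquad
\tr_\Lambda[\psi_m\psi_l^*\Pi]=\frac1{72\pi}N_{kmj}\ov{N_{klj}}.
\]
Also $Ic(\alpha)I^\perp c(\alpha')I=-2\alpha(w_l,w_m)\alpha'(\ov w_l,\ov w_m)I$ for $2$-forms $\alpha,\alpha'$, and $\Psi^*=\frac{\ii}{8\pi}Ic(\eta)I^\perp$. So \eqref{cl2}, \eqref{B1} and \eqref{AKb1} give
\begin{equation}\label{inf}
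\tr[c(\Omega)\bb_1]=-\ii\tr_E\Big\la\Omega,\;B_1\omega-\frac{\Upsilon}{36\pi}+\frac{\eta''}{2\pi}\Big\ra.
\end{equation}

In Lemma \ref{const}, equate the limit at infinity with the constant term at $0$. The terms with $\Div U$ cancel, since here $B_1=\FP\str_\Lambda\bb_{1,u}$ by Section \ref{s3.3}. By \eqref{inf}, Lemma \ref{anom} and \eqref{ibp},
\[
B_2-\FP\str_\Lambda\bb_{2,u}=\frac1{8\pi}\cD\Big(B_1\omega-\frac{\Upsilon}{36\pi}+\frac{\eta''}{2\pi}+\frac{\rho^*}{12\pi}\Big).
\]
Since $\Div\omega=0$, we have $\cD(B_1\omega)=\Div\nabla B_1$. Finally, $\widehat A(TX)=1+\frac1{192\pi^2}\tr[R^{TX}\wedge R^{TX}]+\cdots$. By Lemma \ref{small} and \eqref{index}, $\FP\str_\Lambda\bb_{2,u}\,dv$ is therefore the first term of \eqref{C1}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} L. Alvarez-Gaum\'e and E. Witten, \emph{Gravitational anomalies}, Nuclear Phys. B \textbf{234} (1984), 269--330.
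\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.
\bibitem{Bi} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. \textbf{284} (1989), 681--699.
\bibitem{BF} J.-M. Bismut and D. Freed, \emph{The analysis of elliptic families I}, Comm. Math. Phys. \textbf{106} (1986), 159--176.
\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.
\bibitem{CLW} T. Can, M. Laskin and P. Wiegmann, \emph{Geometry of quantum Hall states: gravitational anomaly and kinetic coefficients}, arXiv:1411.3105.
\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.
\bibitem{Fi} S. Finski, \emph{On the full asymptotics of analytic torsion}, J. Funct. Anal. \textbf{275} (2018), 3457--3503.
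\bibitem{Hs} C.-Y. Hsiao, \emph{The second coefficient of the asymptotic expansion of the weighted Bergman kernel for $(0,q)$ forms on $\mathbb C^n$}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{11} (2016), 521--570.
\bibitem{Ko} Yu. A. Kordyukov, \emph{The spectral density function of the renormalized Bochner Laplacian on a symplectic manifold}, arXiv:1912.07407.
\bibitem{WLu} W. Lu, \emph{The second coefficient of the asymptotic expansion of the Bergman kernel of the Hodge--Dolbeault operator}, arXiv:1212.6034.
\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.
\bibitem{MM06} X. Ma and G. Marinescu, \emph{The first coefficients of the asymptotic expansion of the Bergman kernel of the spin$^c$ Dirac operator}, Internat. J. Math. \textbf{17} (2006), 737--759.
\bibitem{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.
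\bibitem{MM08} X. Ma and G. Marinescu, \emph{Generalized Bergman kernels on symplectic manifolds}, Adv. Math. \textbf{217} (2008), 1756--1815.
\bibitem{MM12} X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization on K\"ahler manifolds}, J. Reine Angew. Math. \textbf{662} (2012), 1--56.
\bibitem{Po} I. Polterovich, \emph{Heat invariants of Riemannian manifolds}, Israel J. Math. \textbf{119} (2000), 239--252.
\bibitem{PZ} M. Puchol and J. Zhu, \emph{The first terms in the expansion of the Bergman kernel in higher degrees}, Pacific J. Math. \textbf{274} (2015), 373--403.
\bibitem{Wa} X. Wang, \emph{Canonical metrics on stable vector bundles}, Comm. Anal. Geom. \textbf{13} (2005), 253--285.
\bibitem{Xu} H. Xu, \emph{A closed formula for the asymptotic expansion of the Bergman kernel}, Comm. Math. Phys. \textbf{314} (2012), 555--585.
\end{thebibliography}
\end{document}
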